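\documentclass{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\jac}{{\mathcal J}}
\newcommand{\hess}{{\mathcal H}}
\newcommand{\grad}{\nabla}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\tp}{^{\rm t}}
\newcommand{\dd}{{\rm d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title{A short proof of the classification of \\ polynomial Hessians with small rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, the main theorem of [M. de Bondt, Polynomial Hessians with small rank, arXiv:1609.03904] is given a short and self-contained proof, which includes its claims about coefficient rings, transcendence degrees and gradings. The original proof reduces Hessian rank $r$ to dimension $r+1$, where earlier classification results are quoted. The new proof needs neither the reduction nor those results. It works in all dimensions at once, and rests on the fact that two nilpotent $2 \times 2$ matrices with nilpotent sum are proportional.

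The main corollary of the same paper is proved as well. It contains the classification of homogeneous polynomials with Hessian rank $4$.
\end{abstract}

\section{Introduction}

Throughout, $K \subseteq L$ are fields of characteristic zero. We use $x = (x_1,\ldots,x_m)$, $y = (y_1,\ldots,y_m)$ and $z$ for tuples of variables, and $x_0$, $t$, $u$ for single variables. Vectors are columns. The Jacobian matrix, the gradient and the Hessian matrix are denoted by $\jac$, $\grad$ and $\hess$. For a vector $\nu$, we write $D_\nu f = \nu\tp \grad f$. For a vector $\varphi$ over an extension field of $K$, we write
$$
I_K(\varphi) = \{ f \in K[y] \mid f(\varphi) = 0 \}.
$$

Let $\varphi$ be a polynomial map to $L^m$ and let $t$ be a new variable. As in \cite{dB}, $a \in L^m$ is an \emph{image apex} of $\varphi$ over $K$ if $I_K(\varphi)$ vanishes at $(1-t)\varphi + ta$, and a nonzero $p \in L^m$ is a \emph{projective image apex} of $\varphi$ over $K$ if $I_K(\varphi)$ vanishes at $\varphi + tp$. We call $\varphi$ \emph{cylindrical over $K$} if there is such a $p$ in $K^m$.

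Gordan and Noether \cite{GN} classified the homogeneous polynomials with singular Hessian in at most five variables. De Bondt and van den Essen \cite{dBvdE} treated arbitrary polynomials in at most three variables, and a class of polynomials in four variables. In \cite{dB}, de Bondt replaced the bounds on the dimension by bounds on the rank. His main theorem \cite[Th.\@ 7.2]{dB} is theorem \ref{main} below. It is about a polynomial $h$ over a $K$-domain $R$, for which $H = \grad h$ is not cylindrical over $K$. If $\trdeg_K K(H) \le 2$, or if $\trdeg_K K(H) = 3$ and $H$ has an image apex, then it expresses $h$, up to a linear part, as a polynomial in at most two linear forms over $R$.

The proof in \cite{dB} is the only earlier proof of this theorem that we know of. We keep its three stages, and describe below what changes in each of them.

\subsection{Existence of apices at infinity}

The main difficulty is to prove the following for $h \in L[x]$.
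\begin{enumerate}[\upshape (i)]
\item If $1 \le \trdeg_L L(H) \le 2$, then $H$ is cylindrical over $L$.
\item If $1 \le \trdeg_L L(x_0H) \le 3$, then $x_0H$ is cylindrical over $L$.
\end{enumerate}
In \cite{dB}, the corresponding statements are taken from \cite{dBqt,dB5} if the corank of $\hess h$ is one. The general case is reduced to that case by a theory of pairing and inheritance of apices.

We prove (i) and (ii) together in theorem \ref{key}. The Jacobians of normalized kernel vectors of $\hess h$ are nilpotent, and they are determined by their action on one space of dimension at most two. So they are proportional of rank at most one. By L{\"u}roth's theorem, the kernel depends on a single rational function $f_1/f_2$, and a comparison of degrees shows that the nonzero values of $\grad f_1$ are projective image apices. The step which lets (ii) be treated like (i) is lemma \ref{transc}: a nonconstant polynomial is transcendental over the ratios of its partial derivatives.

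Several ingredients are old. Lemma \ref{qt} belongs to the theory of quasi-translations of \cite{GN}, see also \cite{dBqt}. Lemma \ref{pencil} is a variant of the result in \cite{GN} that a homogeneous quasi-translation of Jacobian rank two has linear invariants. A degree comparison of the same kind occurs in \cite{Lin}. Linear systems of nilpotent matrices are a known tool for developable varieties without affine singularities, see Wu and Zheng \cite{WZ} and Piontkowski \cite{Pio}.

\subsection{Scalars, coefficient rings, and gradings}

The second stage, the comparison of apices over $K$ and over $L$, takes up \cite[\S 4]{dB}. If $H$ has an image apex, then we work with $x_0H$ from the start. As a result, only one descent statement is needed (lemma \ref{descent}), and it is immediate from linear disjointness. The extra conditions on transcendence degrees come from lemma \ref{ruling}, which is a form of the classical fact that only a plane contains a two-parameter family of lines.

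The third stage is to get coefficients in $R$. We use bases of minimal degree over a ring $K[\gamma]$, an idea found in \cite{For} and \cite[Cor.\@ 6.5]{dB}. Choosing them greedily settles the graded and the ungraded case at the same time.

The proof of the main theorem ends in section \ref{sec:main}. Section \ref{sec:hmg} only serves part (iii) of the main corollary. We do not discuss the reductions of two open problems in \cite[\S 8]{dB}, which are not part of either result.

\subsection{Results that are used}

Apart from elementary algebra, the proof of the main theorem uses the following.
\begin{enumerate}[\upshape (F1)]
\item Elements of $L$ are algebraically independent over $K$, if and only if their differentials in $\Omega_{L/K}$ are linearly independent. In particular, $\rk \jac w = \trdeg_K K(w)$ for a vector $w$ over $K(x)$, and a derivation which kills a subfield kills everything algebraic over it. See \cite[Ch.\@ VIII, \S 5]{Lang}.
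\item If $K$ is algebraically closed in $L$ and $\trdeg_K K(\varphi) = \trdeg_L L(\varphi)$, then $L$ and $K(\varphi)$ are linearly disjoint over $K$. See \cite[Ch.\@ VIII, \S 4]{Lang}.
\item Say that $L/K$ \emph{satisfies L{\"u}roth's theorem} if every intermediate field of transcendence degree one over $K$ is of the form $K(\gamma)$. Then $K(x)/K$ satisfies L{\"u}roth's theorem. See \cite[\S 1.2]{Sch}.
\item A B{\'e}zout domain is a $\gcd$-domain, and finitely generated torsion-free modules over it are free.
\end{enumerate}

\section{Projective image apices}

In this section, $\varphi$ is a polynomial map to $L^m$.

\begin{lemma} \label{crit}
Let $p \in K^m$ be nonzero.
\begin{enumerate}[\upshape (i)]
\item $p$ is a projective image apex of $\varphi$ over $K$, if and only if $(D_p f)(\varphi) = 0$ for all $f \in I_K(\varphi)$. So this property only depends on $I_K(\varphi)$.
\item If $K = L$, then it is equivalent to $p$ being in the column space of $\jac \varphi$.
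\item If the unit vectors $e_{k+1},\ldots,e_m$ are projective image apices of $\varphi$ over $K$, then $I_K(\varphi)$ is generated by $I_K(\varphi_1,\ldots,\varphi_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition in (i) says that $I_K(\varphi)$ is stable under $D_p$, so (i) follows from Taylor's formula. An ideal which is stable under $\partial/\partial y_i$ contains the coefficients with respect to $y_i$ of its elements, which gives (iii).

By the chain rule, $(\grad f)(\varphi)$ is orthogonal to the columns of $\jac \varphi$ for all $f \in I_K(\varphi)$. This gives one implication of (ii). Conversely, if $I_L(\varphi + tp) = I_L(\varphi)$, then $(\jac \varphi \,|\, p)$ and $\jac \varphi$ have the same rank by (F1).
\end{proof}

\begin{lemma} \label{descent}
Suppose that $K$ is algebraically closed in $L$ and that $\trdeg_K K(\varphi) = \trdeg_L L(\varphi)$. If $\varphi$ is cylindrical over $L$, then it is cylindrical over $K$.
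\end{lemma}

\begin{proof}
Write a projective image apex over $L$ as $\sum_i \lambda_i p^{(i)}$, where $0 \ne p^{(i)} \in K^m$ and the $\lambda_i \in L$ are linearly independent over $K$. For $f \in I_K(\varphi)$, we have $\sum_i \lambda_i (D_{p^{(i)}} f)(\varphi) = 0$. Every term vanishes by (F2), so lemma \ref{crit} applies to $p^{(1)}$.
\end{proof}

\begin{lemma} \label{ruling}
Suppose that $K$ is algebraically closed in $L$. Let $p,q \in L^m$ and $\psi = tp + uq$, where $u$ is either a variable or $1$. If $\trdeg_{K(t,u)} K(t,u,\psi) = 1$ and $\psi$ is not cylindrical over $K$, then $\trdeg_K K(p,q) = 1$.
\end{lemma}

\begin{proof}
Clearly $\trdeg_K K(p,q) \ge 1$. By (F1), the differentials $t\,\dd p_i + u\,\dd q_i$ over $K(t,u)$ are proportional. Comparing coefficients of $t$ in their wedge products gives
$$
\dd p_i \wedge \dd p_j = 0, \qquad \dd q_i \wedge \dd q_j = 0, \qquad
\dd p_i \wedge \dd q_j = \dd p_j \wedge \dd q_i.
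$$
Suppose that $\trdeg_K K(p,q) \ge 2$. By the first two equalities, $\dd p = v\alpha$ and $\dd q = v'\beta$, where $v,v' \in L^m$ are nonzero and $\alpha, \beta \in \Omega_{L/K}$ are independent. By the third, $v$ and $v'$ are proportional. After rescaling, $v = v'$ and $v_j = 1$ for some $j$, so
$$
\dd p_i = v_i\, \dd p_j \qquad \mbox{and} \qquad \dd q_i = v_i\, \dd q_j
$$
for all $i$. Applying $\dd$ gives $\dd v_i \wedge \alpha = \dd v_i \wedge \beta = 0$. Hence $\dd v_i = 0$, and $v \in K^m$. For $f \in I_K(\psi)$, we get $0 = \dd (f(\psi)) = (D_v f)(\psi)\,(t\alpha + u\beta)$. So $\psi$ is cylindrical over $K$, a contradiction.
\end{proof}

\section{Hessians with small rank over fields} \label{sec:field}

In this section, $h \in L[x]$, $H = \grad h$ and $M = \hess h$. Kernels and column spaces are taken over $L(x)$. Since $D_\nu H = M\nu$, the derivation $D_\nu$ kills $L(H)$ for every $\nu \in \ker M$.

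If $\nu \in L(x)^m$ satisfies $D_\nu \nu = 0$, then the entries of $\nu$ behave as constants in the powers of $D_\nu$. So Taylor's formula reads
\begin{equation} \label{taylor}
f(x + t\nu) = \sum_{k \ge 0} \frac{t^k}{k!} D_\nu^k f \qquad \mbox{for all $f \in L[x]$,}
\end{equation}
and $D_\nu^k f = 0$ for $k > \deg f$.

\begin{lemma} \label{qt}
Let $\nu \in L(H)^m$, such that $M\nu = 0$.
\begin{enumerate}[\upshape (i)]
\item $\jac \nu$ is nilpotent.
\item If $f_1,\ldots,f_k \in L[x]$ have greatest common divisor $1$ and their ratios lie in $L(H)$, then $D_\nu f_i = 0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a nonzero $c \in L[H]$ such that $F = c\nu \in L[H]^m$. By \eqref{taylor}, the substitution $\sigma \colon x \mapsto x + tF$ fixes $H$ and $F$. So it is an $L[t]$-automorphism of $L[t,x]$, with inverse $x \mapsto x - tF$.

(i) The determinant of $I_m + t \jac F$ is a unit of $L[t,x]$, so it equals $1$. Hence $\jac F = c \jac \nu + \nu \jac c$ is nilpotent. Both $\jac F$ and $c \jac \nu$ kill $\ker M$, and they induce the same map on $L(x)^m / \ker M$. So $\jac \nu$ is nilpotent.

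(ii) Since $\sigma$ fixes the ratios and preserves coprimality, it multiplies $(f_1,\ldots,f_k)$ by an element of $L^{*}$. Setting $t = 0$ shows that this element is $1$. Now take the coefficient of $t$.
\end{proof}

\begin{lemma} \label{transc}
If $H_j \ne 0$, then $h$ is transcendental over $L(w)$, where $w = H/H_j$.
\end{lemma}

\begin{proof}
Suppose not. Differentiating the minimal polynomial of $h$ gives $H = (\jac w)\tp c$ for some $c \in L(w,h)^m$. Since $H_j \jac w = (I_m - w e_j\tp) M$ and $M$ is symmetric,
$$
D_\eta H = M \eta = H_j H, \qquad \mbox{where } \eta = c - (w\tp c)\, e_j.
$$
So $D_\eta$ kills $w$, hence $h$, hence $\eta$. But $D_\eta^k H_j = k!\, H_j^{k+1} \ne 0$ for all $k$, which contradicts \eqref{taylor}.
\end{proof}

We treat two cases in parallel.
\begin{itemize}
\item $\varphi = H$. Then $T$ is the column space of $M$, and $w = H$.
\item $\varphi = x_0H$. Then $T$ is the column space of $(M \,|\, H)$. If $H \ne 0$, then $w$ is as in lemma \ref{transc}.
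\end{itemize}
Put $r = \dim T$ and $\Lambda = T \cap L^m$. Then $r = \trdeg_L L(\varphi)$. By lemma \ref{crit}, the nonzero elements of $\Lambda$ are the projective image apices of $\varphi$ over $L$.

Suppose that $r \ge 1$. In the second case, $T$ is also the column space of $(\jac w \,|\, w)$, and $\rk \jac w = r - 1$ because $w_j = 1$. In both cases, $T$ has a basis over $L(w)$. Indeed, if $w'$ is a transcendence basis of $L(w)$, then $\jac w'$ has independent rows, and $\jac w = C \cdot \jac w'$ for a matrix $C$ over $L(w)$.

Let $N = T^{\perp}$. Then $N \subseteq \ker M$, because $M$ is symmetric. Renumber the variables in such a way that $N$ is a complement of $U_0 = L(x)^r \times \{0\}^{m-r}$, and define
$$
V = \{ \nu \in N \mid \nu_{r+1},\ldots,\nu_m \in L \}.
$$
This is a vector space over $L$ which spans $N$ over $L(x)$. Since $T$ has a basis over $L(w)$, we have $V \subseteq L(w)^m \subseteq L(H)^m$.

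\begin{lemma} \label{pencil}
Suppose that $r \ge 1$, and that the rows of all matrices $\jac \nu$ with $\nu \in V$ together span a space of dimension at most one. Then $\Lambda \ne 0$.
\end{lemma}

\begin{proof}
The entries of the elements of $V$ generate a field $G$ with $\trdeg_L G \le 1$. If $G = L$, then $N$ has a basis over $L$, and so has $T$. Otherwise, $G = L(f_1/f_2)$ by (F3), with $f_1,f_2 \in L[x]$ coprime and, say, $f_1 \notin L$.

Let $\nu \in V$. Take $\tilde{\nu} \in L[u]^m$ such that $\tilde{\nu}(f_1/f_2)$ equals $\nu$ up to a nonzero factor. By (ii) of lemma \ref{qt}, the polynomial
$$
\tilde{\nu}(u)\tp\, \grad f_1 \in L[x,u]
$$
vanishes at $u = f_1/f_2$. By Gauss's lemma, it is divisible by $f_2 u - f_1$. Its degree in $x$ is less than $\deg f_1$, so it is zero. Hence $(\grad f_1)(\xi)$ is orthogonal to $\nu$ for every $\xi \in L^m$. So all values of $\grad f_1$ lie in $N^{\perp} = T$, and one of them is nonzero.
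\end{proof}

\begin{theorem} \label{key}
If $\varphi = H$ and $1 \le r \le 2$, or $\varphi = x_0H$ and $1 \le r \le 3$, then $\varphi$ is cylindrical over $L$.
\end{theorem}

\begin{proof}
Put $U = U_0$ in the first case, and $U = U_0 \cap H^{\perp}$ in the second. We claim that $\dim U \le 2$, that $U$ contains the columns of $\jac \nu$ for all $\nu \in V$, and that
\begin{equation} \label{split}
L(x)^m = U \oplus \ker \jac w.
\end{equation}
In the first case this is clear, because $\ker \jac w = N$. In the second case, $H^{\perp} = U \oplus N$, so $\dim U = r - 1 = \rk \jac w$. Differentiating $H\tp \nu = 0$ gives $H\tp \jac \nu = -\nu\tp M = 0$, so the columns of $\jac \nu$ lie in $U$. By lemma \ref{transc}, $H\tp$ is not in the row space of $\jac w$. So $H^{\perp} \cap \ker \jac w$ has dimension $m - r$. As it contains $N$, it equals $N$. Hence $U \cap \ker \jac w = 0$, which gives \eqref{split}.

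For $\nu \in V \subseteq L(w)^m$, the matrix $\jac \nu$ kills $\ker \jac w$. So it is determined by its restriction to $U$. These restrictions are nilpotent by lemma \ref{qt}, and they are closed under addition. If one of them is nonzero, then it is $A = \bigl(\begin{smallmatrix} 0 & 1 \\ 0 & 0 \end{smallmatrix}\bigr)$ in a suitable basis of $U$. For any other one, say $B$, we have $B_{21} = \det B - \det(A+B) = 0$. So $B$ is triangular and nilpotent, hence a multiple of $A$. Now apply lemma \ref{pencil}.
\end{proof}

\begin{corollary} \label{linear}
Suppose that $r \le 1$, or that $\varphi = x_0H$ and $r = 2$. Put $b = \varphi(0)$. Then $\Lambda$ has dimension $r$, and it is spanned by the coefficient vectors of $H - b$. If the columns of $P$ are a basis of $\Lambda$ and $z = (z_1,\ldots,z_r)$, then
$$
h = g(P\tp x) + b\tp x \quad \mbox{for some $g \in L[z]$,} \qquad \mbox{and} \qquad
I_L(\varphi) = I_L(Pz + b).
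$$
\end{corollary}

\begin{proof}
We first show that $\Lambda$ spans $T$. If $r \ge 1$, then theorem \ref{key} gives a nonzero $p \in \Lambda$, so only $r = 2$ remains. Let $H'$ be the image of $H$ modulo $p$. Then $(\jac H' \,|\, H')$ has rank one, so $H' \ne 0$ and its partial derivatives are multiples of it. Hence the ratios of its entries are constant, and $T$ has a basis over $L$.

It follows that $v\tp (H - b) = 0$ for every $v \in L^m$ which is orthogonal to $\Lambda$. So the coefficient vectors of $H - b$ lie in $\Lambda$. They span $\Lambda$, because their span over $L(x)$ contains $T$. Furthermore, $D_v (h - b\tp x) = 0$ for all these $v$, which gives $g$. Finally, $\varphi = P\zeta + b$ for a vector $\zeta$ of $r$ polynomials, and these are algebraically independent because $\trdeg_L L(\varphi) = r$.
\end{proof}

\section{Linear forms over $\gcd$-domains} \label{sec:gcd}

In this section, $R$ is a $\gcd$-domain which contains $K$, with fraction field $L$, and $K$ is algebraically closed in $L$. We identify a basis of a subspace of $L^m$ with the matrix which has it as columns. We call it \emph{primitive} if this is a matrix over $R$ whose maximal minors have greatest common divisor $1$.

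\begin{lemma} \label{gauss}
If $P$ is primitive, $g \in L[z]$ and $g(P\tp x) \in R[x]$, then $g \in R[z]$.
\end{lemma}

\begin{proof}
For each nonzero maximal minor $\Delta$, the matrix $P\tp$ has a right inverse $C$ over $R[1/\Delta]$. Substituting $x = Cz$ gives $g \in R[1/\Delta][z]$. So for large $k$, the reduced denominator of any coefficient of $g$ divides $\Delta^k$ for all $\Delta$. These powers have greatest common divisor $1$.
\end{proof}

Call a grading of $R[x]$ by a torsion-free group \emph{admissible} if $K$ has degree zero, $R$ is a graded subring, and the $x_i$ are homogeneous. The degrees which occur commute, so the group may be taken abelian, and then it can be totally ordered. Comparing highest and lowest parts shows that divisors of nonzero homogeneous elements are homogeneous. We call a vector $v$ \emph{homogeneous} if $v\tp x$ is. The trivial grading is admissible, so the next proposition includes the ungraded case.

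\begin{proposition} \label{basis}
Fix an admissible grading, and let $\Lambda \subseteq L^m$ be spanned by homogeneous vectors of $R^m$.
\begin{enumerate}[\upshape (i)]
\item If $\dim \Lambda = 1$, then $\Lambda$ has a homogeneous primitive basis.
\item If $R$ is a B{\'e}zout domain, then $\Lambda$ has a primitive basis.
\item Suppose that $\dim \Lambda = 2$, that the ratios of the maximal minors of a basis generate a field $E$ with $\trdeg_K E = 1$, and that $L/K$ satisfies L{\"u}roth's theorem. Then $\Lambda$ has a homogeneous primitive basis which consists of $L$-multiples of vectors over $E$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Divide a homogeneous generator by the greatest common divisor of its entries.

(ii) By (F4), $R^m/(\Lambda \cap R^m)$ is free. So $\Lambda \cap R^m$ is a direct summand of $R^m$, and it is free as well. A basis of it is left invertible over $R$, hence primitive.

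(iii) Let $R'$ be the graded ring obtained from $R$ by inverting all nonzero homogeneous elements. Its part $R'_0$ of degree zero is a field. Take a homogeneous basis $v^{(1)},v^{(2)}$ of $\Lambda$. The ratios of its nonzero maximal minors are homogeneous elements of $R'$ which generate $E$.

We first show that $E = K(\gamma)$ for a homogeneous $\gamma \in R'$. If all ratios have degree zero, then $E \subseteq R'_0$, and any generator given by L{\"u}roth's theorem will do. Otherwise, their degrees generate an infinite cyclic group, because homogeneous elements with independent degrees are algebraically independent. Let $\gamma$ be a product of ratios whose degree generates this group. Each ratio is a power of $\gamma$ times an element of $E \cap R'_0$. Since $\gamma$ is transcendental over $R'_0$, the field $E \cap R'_0$ is algebraic over $K$, so it equals $K$. Hence $E = K(\gamma)$. Write $\gamma = c_1/c_2$, where $c_1,c_2 \in R$ are coprime and homogeneous.

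A basis of $\Lambda$ in reduced echelon form has entries in $E$, so $S = \Lambda \cap K[\gamma]^m$ spans $\Lambda$. The homogeneous parts of any $v \in S$ lie in $\Lambda$, because the equations $v \wedge v^{(1)} \wedge v^{(2)} = 0$ respect the grading. They are sums of some of the terms $\kappa \gamma^k e_i$ of $v$, where $\kappa \in K$. So they lie in $S$, and their degree in $\gamma$ is at most that of $v$. We can therefore choose $p \in S \setminus \{0\}$ of least degree $\alpha$ in $\gamma$, and next $q \in S \setminus Lp$ of least degree $\beta \ge \alpha$ in $\gamma$, both homogeneous. The maximal minors of $(p \,|\, q)$ have two properties.
\begin{itemize}
\item \emph{One of them has degree $\alpha + \beta$ in $\gamma$.} Otherwise, the leading coefficient vectors of $p$ and $q$ are dependent, and $q - \kappa \gamma^{\beta-\alpha} p$ has degree less than $\beta$ for some $\kappa \in K$.
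\item \emph{They generate the unit ideal of $K[\gamma]$.} Otherwise, an irreducible $\pi \in K[\gamma]$ divides all of them. Since $\pi \nmid p$ by minimality, $q \equiv cp \pmod{\pi}$ for some $c \in K[\gamma]$ with $\deg c < \deg \pi$. Then $(q - cp)/\pi \in S \setminus Lp$ has degree less than $\beta$.
\end{itemize}
Now $(c_2^{\alpha} p \,|\, c_2^{\beta} q)$ is a homogeneous basis over $R$. By the first property, one of its maximal minors is congruent to $\kappa c_1^{\alpha+\beta}$ modulo $c_2$ with $\kappa \in K^{*}$, so it is coprime to $c_2$. By the second, the ideal of its maximal minors contains a power of $c_2$. So this basis is primitive.
\end{proof}

\section{Hessians with small rank over $K$-domains} \label{sec:main}

\begin{definition}[{\cite[Def.\@ 7.1]{dB}}]
An integral $K$-domain $R$ with fraction field $L$ is \emph{Bogal} if it is a B{\'e}zout domain, or a $\gcd$-domain for which $L/K$ satisfies L{\"u}roth's theorem.
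\end{definition}

In this section, \emph{apex} means image apex over $K$ with coordinates in $K$. For $\gamma \in L$, we abbreviate $\tau_\gamma(\psi) = \trdeg_{K(\gamma)} K(\gamma)(\psi)$.

\begin{theorem}[Main theorem, {\cite[Th.\@ 7.2]{dB}}] \label{main}
Let $R$ be an integral $K$-domain, such that $K$ is algebraically closed in its fraction field $L$. Let $H \in R[x]^m$ have a symmetric Jacobian matrix, and write $H = \grad h$ with $h \in R[x]$. Suppose that $H$ is not cylindrical over $K$, and put $d = \trdeg_K K(H)$.
\begin{enumerate}[\upshape (i)]

\item If $d = 0$, then $H = a \in K^m$, this $a$ is an apex of $H$, and $h = g + a\tp x$ with $g \in R$.

\item If $d = 1$, then $H$ has no apex, $H = b \in R^m \setminus K^m$, and $h = g + b\tp x$ with $g \in R$.

\item If $d = 2$, $H$ has an apex $a$, and $R$ is a $\gcd$-domain, then
$$
h = g(p\tp x) + a\tp x \qquad \mbox{and} \qquad I_K(H) = I_K(tp + a),
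$$
where $g \in R[t] \setminus R$, $p \in R^m \setminus R \cdot K^m$, and $\tau_\gamma(tp) = 1$ for some $\gamma \in L$.

\item If $d = 2$, $H$ has no apex, and $R$ is a $\gcd$-domain, then
$$
h = g(p\tp x) + b\tp x \qquad \mbox{and} \qquad I_K(H) = I_K(tp + b),
$$
where $g \in R[t]$, $p \in R^m$, $b \in R^m \setminus K^m$, and $\tau_\gamma(tp) + \tau_\gamma(b - \lambda p) = 1$ for some $\gamma,\lambda \in L$.

If $p$ can be chosen in $K^m$, then we can choose $p = 0$ and $g \in R$, so that $H = b$ and $\trdeg_K K(b) = 2$.

\item If $d = 3$, $H$ has an apex $a$, and $R$ is Bogal, then
$$
h = g(p\tp x, q\tp x) + a\tp x \qquad \mbox{and} \qquad I_K(H) = I_K(tp + uq + a),
$$
where $g \in R[t,u]$ and $p,q \in R^m$. If $R = L$ or $L/K$ satisfies L{\"u}roth's theorem, then in addition $\tau_\gamma(tp) + \tau_\gamma(uq) = 2$ for some $\gamma \in L$.

If $p$ and $q$ can be chosen with a nontrivial $L$-linear combination in $K^m$, then we can choose $q = 0$, with $g$ and $p$ as in {\upshape (iii)} except that $\tau_\gamma(tp) = 2$.

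\item Let $R$ be a polynomial ring over $K$. Then $\deg b \ge 2$ in {\upshape (ii)}, and in {\upshape (iv)} if $p = 0$. Also, $\deg p \ge 2$ in {\upshape (iii)}, and in {\upshape (v)} if $q = 0$.

\item Let $R[x]$ be graded by a torsion-free group, with $K$ in degree zero. If the nonzero entries of $H$ are homogeneous of the same degree $\delta \ne 0$, then $0$ is an apex of $H$.

\item Let $h$ be homogeneous for an admissible grading, and let $a = 0$ be an apex of $H$. Then $p\tp x$ can be chosen homogeneous in {\upshape (iii)}. If $L/K$ satisfies L{\"u}roth's theorem, then $p\tp x$ and $q\tp x$ can be chosen homogeneous in {\upshape (v)}.

\end{enumerate}
\end{theorem}

Two points of the formulation in \cite{dB} have been made explicit. In (iv), the condition $b \notin K^m$ is written there as $\deg b \ge 1$. In (vii), the condition $\delta \ne 0$ is used there without being stated. It is necessary, as $R = K$ and $h = x_1$ show.

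\begin{corollary}[Main corollary, {\cite[Cor.\@ 7.3]{dB}}] \label{maincor}
Let $h \in K[x_1,\ldots,x_n]$ have Hessian rank $r$. Choose coordinates such that the projective image apices of $\grad h$ span the same space as $e_{m+1},\ldots,e_n$. Put $s = n - m$ and $R = K[x_{m+1},\ldots,x_n]$. The forms below are those of theorem \ref{main}.
\begin{enumerate}[\upshape (i)]
\item Suppose that $\grad h$ has no apex, and that $r \le 2$, or $r = 3$ and $s \ge 1$. Then either $(r,s) \in \{(2,1),(3,2)\}$ and $h$ has form {\upshape (ii)}, or $(r,s) = (3,1)$ and $h$ has form {\upshape (iv)}.
\item Suppose that $\grad h$ has an apex, and that $r \le 3$, or $r = 4$ and $s \ge 1$. Then either $s = r$ and $h$ has form {\upshape (i)}, or $(r,s) \in \{(3,1),(4,2)\}$ and $h$ has form {\upshape (iii)}, or $(r,s) = (4,1)$ and $h$ has form {\upshape (v)}.
\item Suppose that $h$ is homogeneous and $r \ge 1$. Then $0$ is an apex of $\grad h$. If $r \le 4$, then either $s = r$ and $h \in R$, or $(r,s) = (4,2)$ and $h$ has form {\upshape (iii)} with $a = 0$ and $p\tp x$ homogeneous.
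\end{enumerate}
\end{corollary}

\begin{proof}
Let $H$ consist of the first $m$ entries of $\grad h$. By lemma \ref{crit}, $I_K(H)$ generates $I_K(\grad h)$. So $H$ is not cylindrical over $K$, $d = r - s$, and $H$ has an apex if and only if $\grad h$ has one. By (F3), $R$ is Bogal.

Theorem \ref{key} gives $s \ge 1$ if $1 \le r \le 2$. It also gives $s \ge 1$ if $r = 3$ and $\grad h$ has an apex $a$, because $I_K(\grad h - a) = I_K(x_0(\grad h - a))$ in that case. Now (i) and (ii) are read off from theorem \ref{main}, in which $d = 0$ forces an apex and $d = 1$ excludes one. In (iii), the ideal $I_K(\grad h)$ is homogeneous, so $0$ is an apex. The rest follows from (ii), theorem \ref{hmg} below, and (viii) of theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of {\upshape (i)} to {\upshape (v)} of theorem \ref{main}.]
Claim (i) holds because $K$ is algebraically closed in $L(x)$. So let $d \ge 1$. If $H$ has an apex $a$, then we subtract $a\tp x$ from $h$ to get $a = 0$, and we take $\varphi = x_0H$. Otherwise, we take $\varphi = H$. In both cases, $I_K(\varphi) = I_K(H)$. Define $r$ and $\Lambda$ as in section \ref{sec:field}, and put $b = \varphi(0) \in R^m$.

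We have $r = \trdeg_L L(\varphi) \le d$. If $r = d$, then $\varphi$ is cylindrical over $L$ by theorem \ref{key}, and over $K$ by lemma \ref{descent}. This is excluded, so $r < d$ and corollary \ref{linear} applies. For every basis $P$ of $\Lambda$, we get
\begin{equation} \label{form}
h = g(P\tp x) + b\tp x \qquad \mbox{and} \qquad I_K(H) = I_K(Pz + b).
\end{equation}
Here, $g = h(0) \in R$ if $r = 0$. If $R$ is a $\gcd$-domain and $P$ is primitive, then $g \in R[z]$ by lemma \ref{gauss}. Since $H$ is not cylindrical over $K$,
\begin{equation} \label{noconst}
\Lambda \cap K^m = 0.
\end{equation}
It remains to choose $P$, $\gamma$ and $\lambda$. We distinguish four cases.
\begin{itemize}

\item \emph{$r = 0$.} \\
Then $H = b$, and $b \notin K^m$ because $d \ge 1$. So $H$ has no apex, since otherwise $b = 0$. This proves (ii). If $d = 2$, then (iv) holds with $p = 0$, $\lambda = 0$, and $\gamma$ any entry of $b$ outside $K$.

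\item \emph{$r = 1$ and $H$ has an apex.} \\
Take a primitive generator $p$ of $\Lambda$. Then $g \notin R$ because $H \ne 0$. By \eqref{noconst}, some ratio $\gamma = p_i/p_j$ lies outside $K$. So $p \notin R \cdot K^m$. As $\gamma \in K(tp)$ is transcendental over $K$, we have $\tau_\gamma(tp) = d - 1$. This proves (iii) if $d = 2$, and (v) with $q = 0$ if $d = 3$.

\item \emph{$r = 1$ and $H$ has no apex.} \\
Then we are in (iv). Take a primitive generator $p$ of $\Lambda$. By \eqref{form}, $I_K(H)$ vanishes at $(1-t)H + tb$, so $b \notin K^m$. Take $j$ such that $p_j \ne 0$, and put $\lambda = b_j/p_j$. The vector $\psi = t\,p/p_j + (b - \lambda p)$ satisfies $I_K(\psi) = I_K(H)$ and $\psi_j = t$. By lemma \ref{ruling}, $E = K(p/p_j, b - \lambda p)$ has transcendence degree one. For any $\gamma \in E \setminus K$, we get $\tau_\gamma(tp) = 1$ and $\tau_\gamma(b - \lambda p) = 0$.

\item \emph{$r = 2$.} \\
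Then we are in (v), and $b = 0$. Take a basis $p,q$ of $\Lambda$ in reduced echelon form, so that $t$ and $u$ are entries of $tp + uq$. By lemma \ref{ruling}, $E = K(p,q)$ has transcendence degree one. This is the field $E$ of proposition \ref{basis}. If $R = L$, then our basis is primitive. If $L/K$ satisfies L{\"u}roth's theorem, then we replace it by the basis in (iii) of that proposition. In both cases, $\tau_\gamma(tp) = \tau_\gamma(uq) = 1$ for any $\gamma \in E \setminus K$. In the remaining case, $R$ is a B{\'e}zout domain and we use (ii) of that proposition.

\end{itemize}
Finally, whenever $h$ is written as in (iv) or (v), the definition of $T$ gives $\Lambda \subseteq Lp$ or $\Lambda \subseteq Lp + Lq$ respectively. Under the hypotheses of the last claims of (iv) and (v), \eqref{noconst} therefore forces $r = 0$ and $r = 1$ respectively. So these claims follow from the first two cases.
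\end{proof}

\begin{proof}[Proof of {\upshape (vi)} to {\upshape (viii)} of theorem \ref{main}.]
(vi) In the cases at hand, $I_K(H)$ is $I_K(b)$ with $b \notin K^m$, or $I_K(tp + a)$ with $p \notin K^m$. If $b$ or $p$ respectively has degree one, then its derivative with respect to some variable of $R$ is a nonzero $v \in K^m$. Differentiating $f(b) = 0$ or $f(tp + a) = 0$ with respect to that variable shows that $I_K(H)$ is stable under $D_v$. So $H$ is cylindrical over $K$, a contradiction.

(vii) Let $f \in I_K(H)$, and let $f_k$ be its part of degree $k$ in $y$. Then $f_k(H)$ is zero or homogeneous of degree $k\delta$. These degrees are distinct, so $f_k(H) = 0$ for all $k$, and $f((1-t)H) = 0$.

(viii) By corollary \ref{linear}, $\Lambda$ is spanned by the coefficient vectors $v$ of $H$. Up to a rational factor, $v\tp x$ is the part of an iterated partial derivative of $h$ which is linear in $x$. So $v$ is homogeneous. By (i) and (iii) of proposition \ref{basis}, the primitive bases in the above proof can be taken homogeneous.
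\end{proof}

\section{Homogeneous polynomials with Hessian rank $4$} \label{sec:hmg}

\begin{theorem} \label{hmg}
Let $h \in K[x]$ be homogeneous, with $2 \le \rk \hess h \le 4$. Then $\grad h$ has two independent projective image apices.
\end{theorem}

We use the notation of section \ref{sec:field} with $L = K$ and $\varphi = H$, and we put $s = \dim \Lambda$. Since $\Lambda$ is defined by linear equations over $K$, we may assume that $K$ is algebraically closed. By Euler's formula, $Mx = (\deg h - 1)H$. So $H \in T$, and $\varphi = x_0H$ gives the same $T$.

\begin{lemma} \label{two}
In the situation of theorem \ref{hmg}, $s \ge 1$ implies $s \ge 2$.
\end{lemma}

\begin{proof}
Assume that $e_m \in \Lambda$, and put $H' = (H_1,\ldots,H_{m-1})$. By lemma \ref{crit}, $I_K(H')$ generates $I_K(H)$, so $\trdeg_K K(H') = r - 1$. By homogeneity, $I_K(H') = I_K(x_0 \grad h')$, where $h' = h|_{x_m = 1} \in K[x_1,\ldots,x_{m-1}]$. Theorem \ref{key} shows that $H'$ is cylindrical, which gives a second projective image apex of $H$.
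\end{proof}

The next lemma and the idea to intersect two fibers go back to \cite{GN}, see also \cite[\S\S 3, 4]{dB5}.

\begin{lemma} \label{five}
Let $h$ be homogeneous, $m = 5$ and $r = 4$. Let $F \in K[x]^5$ be a homogeneous generator of $\ker M$ whose entries have greatest common divisor $1$. Then $\rk \jac F \le 2$.
\end{lemma}

\begin{proof}
Suppose that $\rk \jac F \ge 3$. By (ii) of lemma \ref{qt}, $D_F F = 0$. So $F(x + tF) = F$, and the coefficient of $t^{\deg F}$ gives $F(F) = 0$. Let $B \subseteq \PP^4$ be the zero set of $F$, and let $Y$ be the closure of the image of $F \colon \PP^4 \setminus B \rightarrow \PP^4$. Then $Y \subseteq B$, $\dim Y \ge 2$ and $\dim B \le 2$. So $Y$ is a surface, and it is a component of $B$.

Take distinct points $p,q$ of the image which lie on no other component of $B$. The closures of their fibers have dimension at least two, so they meet in a point $c$. The conditions $F(x) \in Kp$ and $F(x + tp) = F(x)$ hold on the fiber of $p$, hence at $c$. The same is true for $q$. So $F(c) = 0$, and $F(c + tp) = F(c + tq) = 0$. Consequently, $p$ and $q$ lie on two lines of $B$ which intersect (or coincide). By the choice of $p$ and $q$, these lines lie in $Y$.

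We show that $Y$ is a cone. Suppose not. Lines of $Y$ through a general point belong to components of the variety of lines of $Y$ which cover $Y$. Each of these components is a curve, by lemma \ref{ruling} applied to a reduced echelon basis of its generic line. A one-parameter family of pairs of lines only accounts for a three-parameter family of pairs $(p,q)$. So there are two such curves $\mathcal{F}$ and $\mathcal{G}$, possibly equal, such that every line of $\mathcal{F}$ meets every line of $\mathcal{G}$. Lines which meet pairwise are concurrent or coplanar, so $\mathcal{F}$ contains two skew lines. Their span contains all lines of $\mathcal{G}$. Hence $Y$ lies in a hyperplane, which means that $s \ge 1$. By lemma \ref{two}, $s \ge 2$. So $Y$ is a plane, which is a cone after all.

A vertex $v$ of $Y$ lies in the column space of $\jac F$ by lemma \ref{crit}. From $H\tp F = 0$ and $MF = 0$, we get $H\tp \jac F = 0$. So $H\tp v = 0$, and hence $Mv = 0$. This makes $F$ constant, a contradiction.
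\end{proof}

\begin{proof}[Proof of theorem \ref{hmg}.]
By lemma \ref{two}, it suffices to show that $s \ge 1$. If $r \le 3$, then this is theorem \ref{key} for $x_0H$. So let $r = 4$. For $\nu \in \ker M$, differentiating $M\nu = 0$ gives
\begin{equation} \label{third}
M \cdot \jac \nu = -D_\nu M,
\end{equation}
which is a symmetric matrix. We show that its rank is at most one if $\nu \in V$.

Suppose not. For a general $\xi \in K^m$, we have $H(\xi) \ne 0$, $\rk M(\xi) = 4$, and the values at $\xi$ of the elements of $V$ make up $\ker M(\xi)$. Furthermore, $A = (D_\nu M)(\xi)$ has rank at least two, so $v = \nu(\xi) \ne 0$. By \eqref{third}, $A$ kills $\ker M(\xi)$. By Euler's formula, $\xi$ lies in some complement $W$ of $\ker M(\xi)$. Let $\tilde{M}$ be the Hessian of the restriction of $h$ to the five-dimensional space $W \oplus Kv$. The bilinear forms $M(\xi)$ and $A$ keep their ranks on this space. So $\tilde{M}$ has rank $4$, $\ker \tilde{M}(\xi) = Kv$, and $(D_v \tilde{M})(\xi)$ has rank at least two.

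Take $F$ as in lemma \ref{five} for $\tilde{M}$. By Cramer's rule, $F$ times some rational function is defined at $\xi$ with value $v$. So $\tilde{M} \cdot \jac F = -D_F \tilde{M}$ has rank at least two. In particular, $F$ is not constant, and by Euler's formula the column space of $\jac F$ contains $F \in \ker \tilde{M}$. Hence $\rk \jac F \ge 3$, which contradicts lemma \ref{five}.

The sum of two nonproportional symmetric matrices of rank one has rank two. So the matrices $M \cdot \jac \nu$ with $\nu \in V$ are proportional. Since $M$ is injective on $U_0$, which contains the columns of $\jac \nu$, the matrices $M \cdot \jac \nu$ and $\jac \nu$ have the same row space. Now lemma \ref{pencil} gives $s \ge 1$.
\end{proof}

\end{document}
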